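\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\term}[1]{\underline{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MCE}{MCE}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introtheorem}{Theorem \ref{main}}

\title{A Short Proof of Gauge-Invariant Uniqueness \\ for $P$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

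\begin{abstract}
Huben's gauge-invariant uniqueness theorem applies to finitely aligned $P$-graphs whenever $(G,P)$ is a weakly quasi-lattice ordered group with a reduction to an amenable ordered group. We give a short, self-contained proof of it. The key point is that, in an irreducible representation of the balanced algebra, a finite sum of spanning elements acts as a scalar matrix indexed by paths of a single reduced degree. The proof also shows that all gauge coactions in this setting are normal, as Huben conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}

A gauge-invariant uniqueness theorem recognizes a universal family of partial isometries from two features: no generator vanishes, and the algebra remembers the lengths of the generators. Such theorems hold for Cuntz-Krieger algebras \cite{aHR} and for finitely aligned higher-rank graphs \cite{RSY}, where lengths lie in $\N$ and $\N^k$ respectively. Brownlowe, Sims, and Vittadello \cite{BSV} allowed lengths in the positive cone $P$ of a quasi-lattice ordered group and obtained a co-universal algebra. Huben then introduced reductions of ordered groups as a condition under which the co-universal and universal algebras agree. His main theorem \cite[Theorem 4.32]{Huben}, which we prove in Section 4, is the following.

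\begin{introtheorem}[Huben]
Suppose that the weakly quasi-lattice ordered group $(G,P)$ has a reduction to an amenable ordered group. Then every finitely aligned $P$-graph $\Lambda$ has a $\Lambda$-faithful, tight representation $T$ with a gauge coaction of $G$, and $T$ is unique up to canonical isomorphism. Moreover, $T$ covers every tight representation (universality), and every $\Lambda$-faithful representation with a gauge coaction of $G$ covers $T$ (co-universality).
\end{introtheorem}

The proof in \cite{Huben} follows the plan of \cite{BSV}. It builds a representation on ultrafilters, finds generators for the ideals of the balanced algebra by an induction and two direct limits, normalizes coactions, and invokes amenability of Fell bundles to identify four algebras. Huben, Kaliszewski, Larsen, and Quigg \cite{HKLQ} later reorganized the coaction theory around maximal coactions, but they import the analysis of the balanced algebra from \cite[Lemma 4.16]{Huben}. Related theorems are available through the theory of groupoids \cite{Spielberg, RW} or of product systems \cite{CLSV, Sehnem}.

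Our proof needs none of these tools, nor the AF structure that is used for higher-rank graphs. Two observations replace the longest steps.

\begin{itemize}
\item An irreducible representation of the balanced algebra is supported on the paths of one reduced degree, which can be chosen to dominate all the relevant terms of a given finite sum (Lemma \ref{one level}). Comparing norms in two representations then amounts to finding the same scalar matrix in both.
\item A $\Lambda$-faithful tight representation is obtained from the left-regular representation by dividing out the operators with nowhere dense support (Lemma \ref{existence}).
\end{itemize}

The remaining ideas are borrowed. Compression by gap projections comes from Raeburn, Sims, and Yeend \cite{RSY}, and our Proposition \ref{covering} is a $P$-graph form of Sims's uniqueness theorem for relative Cuntz-Krieger algebras \cite[Theorem 6.1]{Sims}. Regrading by an amenable group is taken from \cite{Huben} and goes back to Laca and Raeburn \cite{LR}. The use of a faithful expectation is standard (see \cite{aHR, BSV}). The two observations also have precursors. Representations are decomposed by projections attached to degrees in \cite{LR, Fowler}, and holding ``for large $s$'' in the sense of Sims and Yeend \cite[Definition 3.8]{SY} means holding off a nowhere dense set of degrees, where we use paths.

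Section \ref{section normal} deduces the conjecture at the end of \cite[Section 4.5]{Huben}. The permanence properties of reductions in \cite[Section 3]{Huben} supply examples for Theorem \ref{main} but play no part in its proof, and we do not revisit them.

\section{Background}

This section fixes the definitions, which agree with those of \cite{Huben}, and verifies the routine facts that we need.

\subsection{Ordered Groups}

\begin{definition}
An \term{ordered group} $(G,P)$ consists of a discrete group $G$ and a submonoid $P$ with $P\cap P^{-1}=\{1\}$. We write $a\leq b$ when $a^{-1}b\in P$, and put $[1,p]=\{a: 1\leq a\leq p\}$. The pair is \term{weakly quasi-lattice ordered} (WQLO) if any $p,q\in P$ with a common upper bound have a least one, $p\vee q$.
\end{definition}

\subsection{Group $C^*$-algebras}

All tensor products of $C^*$-algebras are minimal, so they respect inclusions and $*$-homomorphisms. We write $U_g$ for the canonical unitaries in $C^*(G)$. The left-regular representation of a discrete group $\Gamma$ is denoted by $V^\Gamma$, and it generates $C^*_r(\Gamma)$. If $\Gamma$ is amenable, then $C^*(\Gamma)=C^*_r(\Gamma)$, so $C_r^*(\Gamma)$ has a character sending every $V^\Gamma_g$ to $1$. This is the only consequence of amenability that we use.

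\begin{lemma}\label{slice}
For a $C^*$-algebra $A$ and a discrete group $\Gamma$, there is a linear contraction $\Phi:A\otimes C^*_r(\Gamma)\to A$ which sends $a\otimes V_g^\Gamma$ to $a$ if $g=1$ and to $0$ otherwise. If $\Phi(b^*b)=0$, then $b=0$.
\end{lemma}

\begin{proof}
Represent $A$ faithfully on $K$, and let $\Phi$ be compression to $K\otimes e_1\subseteq K\otimes\ell^2(\Gamma)$. If $\Phi(b^*b)=0$, then $b$ vanishes on $K\otimes e_1$. Since $b$ commutes with right translations, it vanishes on every $K\otimes e_g$.
\end{proof}

\subsection{$P$-graphs}

\begin{definition}
Let $(G,P)$ be WQLO. A \term{$P$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to P$ such that each factorization $d(\lambda)=pq$ in $P$ lifts to a unique factorization $\lambda=\mu\alpha$ with $d(\mu)=p$ and $d(\alpha)=q$. Morphisms are called \term{paths}, and the identity morphisms form the set $\Lambda^0$ of \term{vertices}. The product $\mu\alpha$ is defined when the source $s(\mu)$ equals the range $r(\alpha)$.

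If $\lambda\in\mu\Lambda$, then $\mu$ is a \term{prefix} of $\lambda$ and $\lambda$ is an \term{extension} of $\mu$. The common extensions of $\mu$ and $\nu$ which are minimal in the prefix order form the set $\MCE(\mu,\nu)$, and $\Lambda$ is \term{finitely aligned} if these sets are all finite. A set $E\subseteq\mu\Lambda$ is \term{exhaustive} for $\mu\Lambda$ if each path in $\mu\Lambda$ has a common extension with some member of $E$.
\end{definition}

By unique factorization, $\Lambda$ is left cancellative and $d$ maps the prefixes of $\lambda$ bijectively onto $[1,d(\lambda)]$. If $\lambda$ extends $\mu$ and $\nu$, then so does its prefix of degree $d(\mu)\vee d(\nu)$, whose own prefixes of degrees $d(\mu)$ and $d(\nu)$ can only be $\mu$ and $\nu$. Hence $\MCE(\mu,\nu)$ consists of the common extensions of degree $d(\mu)\vee d(\nu)$, and
\begin{equation}\label{disjoint}
\mu\Lambda\cap\nu\Lambda=\bigsqcup_{\lambda\in\MCE(\mu,\nu)}\lambda\Lambda .
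\end{equation}

\begin{notation}
From now on, $(G,P)$ is a WQLO group and $\Lambda$ is a finitely aligned $P$-graph.
\end{notation}

\subsection{Representations of $P$-graphs}

\begin{definition}
A \term{representation} $t$ of $\Lambda$ is a family $\{t_\lambda\}_{\lambda\in\Lambda}$ in a $C^*$-algebra satisfying:
\begin{enumerate}
\item[(T1)] the $t_v$ with $v\in\Lambda^0$ are mutually orthogonal projections;
\item[(T2)] $t_\mu t_\nu=t_{\mu\nu}$ if $s(\mu)=r(\nu)$;
\item[(T3)] $t_\mu^*t_\mu=t_{s(\mu)}$;
\item[(T4)] $t_\mu t_\mu^*t_\nu t_\nu^*=\sum_{\lambda\in\MCE(\mu,\nu)}t_\lambda t_\lambda^*$.
\end{enumerate}
The $C^*$-algebra it generates is $C^*(t)$. A representation $u$ \term{covers} $t$ if $u_\lambda\mapsto t_\lambda$ extends to a $*$-homomorphism $C^*(u)\to C^*(t)$. Two representations are \term{canonically isomorphic} if each covers the other.
\end{definition}

The $t_\lambda$ are partial isometries with commuting range projections. Multiplying (T4) by $t_\mu^*$ on the left and $t_\nu$ on the right gives
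\begin{equation}\label{product}
t_\mu^*t_\nu=\sum_{\mu\alpha=\nu\beta\in\MCE(\mu,\nu)}t_\alpha t_\beta^* .
\end{equation}
By a \term{formal sum} we mean an expression $x=\sum_{i=1}^n a_i\mu_i\nu_i^*$ with $a_i\in\C$ and $s(\mu_i)=s(\nu_i)$, and we put $t(x)=\sum_i a_it_{\mu_i}t_{\nu_i}^*$. By \eqref{product}, the elements $t(x)$ form a dense $*$-subalgebra of $C^*(t)$.

\begin{example}
The \term{left-regular representation} $L$ on $\ell^2(\Lambda)$ is given by $L_\mu e_\alpha=e_{\mu\alpha}$ if $s(\mu)=r(\alpha)$, and $L_\mu e_\alpha=0$ otherwise. Left cancellation makes $L_\mu$ a partial isometry from $\ell^2(s(\mu)\Lambda)$ onto $\ell^2(\mu\Lambda)$. Relations (T1)--(T3) follow, and (T4) is \eqref{disjoint}.
\end{example}

\begin{definition}
For a representation $t$, a path $\mu$, and a finite, possibly empty set $E\subseteq\mu\Lambda$, define the \term{gap projection}
\[ \Delta_t(\mu,E)=t_\mu t_\mu^*\prod_{\alpha\in E}(t_\mu t_\mu^*-t_\alpha t_\alpha^*), \]
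and let $Z(t)=\{(\mu,E):\Delta_t(\mu,E)=0\}$. We say that $t$
\begin{enumerate}
\item[a.] is \term{$\Lambda$-faithful} if $t_\lambda\neq0$ for all $\lambda$;
\item[b.] is \term{tight} if $(\mu,E)\in Z(t)$ whenever $E$ is finite and exhaustive for $\mu\Lambda$;
\item[c.] has a \term{gauge coaction} if there is a $*$-homomorphism $\delta:C^*(t)\to C^*(t)\otimes C^*(G)$ with $\delta(t_\lambda)=t_\lambda\otimes U_{d(\lambda)}$ for all $\lambda$.
\end{enumerate}
\end{definition}

\begin{remark}
As noted in \cite{Huben}, a map $\delta$ as in (c) is automatically a coaction. It is injective because applying the trivial character of $G$ to the second factor gives a left inverse. It is nondegenerate because $\delta(t_{r(\mu)})(t_\mu t_\nu^*\otimes U_g)=t_\mu t_\nu^*\otimes U_g$. Finally, both sides of the coaction identity send $t_\lambda$ to $t_\lambda\otimes U_{d(\lambda)}\otimes U_{d(\lambda)}$.
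\end{remark}

\begin{lemma}\label{gaps}
If $u$ is $\Lambda$-faithful and $t$ is tight, then $Z(u)\subseteq Z(t)$.
\end{lemma}

\begin{proof}
If $\Delta_t(\mu,E)\neq0$, then $E$ is not exhaustive, so some $\gamma\in\mu\Lambda$ has no common extension with any $\alpha\in E$. Then $u_\alpha^*u_\gamma=0$ for $\alpha \in E$ by \eqref{product}, and $\Delta_u(\mu,E)u_\gamma=u_\gamma\neq0$.
\end{proof}

In the next lemma, the case $R=U$ is the ``coactionization'' of \cite{Huben}.

\begin{lemma}\label{tensor}
Let $t$ be a representation of $\Lambda$ and $R$ a nonzero unitary representation of $G$.
\begin{enumerate}
\item The elements $(t\otimes R)_\lambda=t_\lambda\otimes R_{d(\lambda)}$ form a representation with $Z(t\otimes R)=Z(t)$. It is $\Lambda$-faithful or tight whenever $t$ is.
\item If $t$ has a gauge coaction, then $t$ covers $t\otimes R$.
\item If $R_g\mapsto R_g\otimes U_g$ extends to a $*$-homomorphism $\theta:C^*(R)\to C^*(R)\otimes C^*(G)$, then $t\otimes R$ has a gauge coaction. In particular, $t\otimes U$ has one.
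\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $d$ is a functor, and the initial and range projections of $(t\otimes R)_\lambda$ are those of $t_\lambda$ tensored with $1$. For (2), follow the gauge coaction by $U_g\mapsto R_g$ in the second factor. For (3), restrict $\id\otimes\theta$ to $C^*(t\otimes R)$. When $R=U$, the universal property of $C^*(G)$ provides $\theta$.
\end{proof}

\section{Reductions of Ordered Groups}

A reduction gives a coarser way of measuring paths in which prefixes are still unique. We need nothing else about reductions.

\begin{definition}[\cite{Huben}]
A \term{reduction} $\varphi:(G,P)\to(H,Q)$ of ordered groups is a group homomorphism with $\varphi(P)\subseteq Q$ which restricts to a bijection $[1,p]\to[1,\varphi(p)]$ for every $p\in P$. It is a reduction \term{to an amenable ordered group} if $H$ is amenable.
\end{definition}

\begin{notation}
For the rest of the paper we fix a reduction $\varphi:(G,P)\to(H,Q)$. We put $c=\varphi\circ d$ and call $c(\lambda)$ the \term{level} of $\lambda$. We do not assume that $(H,Q)$ is WQLO.
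\end{notation}

\begin{lemma}\label{levels}
Let $\lambda,\nu\in\Lambda$ and let $t$ be a representation.
\begin{enumerate}
\item For each $q\in[1,c(\lambda)]$, the path $\lambda$ has exactly one prefix of level $q$.
\item Suppose $c(\nu)\leq c(\lambda)$. Then $t_\nu^*t_\lambda=t_\alpha$ if $\lambda=\nu\alpha$, and $t_\nu^*t_\lambda=0$ if $\nu$ is not a prefix of $\lambda$. In particular, $t_\nu^*t_\lambda=0$ for distinct paths of the same level.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $d$ is a bijection from the prefixes of $\lambda$ to $[1,d(\lambda)]$, and $\varphi$ is a bijection from there to $[1,c(\lambda)]$.

For (2), the first formula follows from (T2) and (T3). If $t_\nu^*t_\lambda\neq0$, then $\nu$ and $\lambda$ have a common extension by \eqref{product}. Both $\nu$ and the prefix of $\lambda$ of level $c(\nu)$ are prefixes of that extension, so they are equal by (1).
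\end{proof}

\section{Gauge-Invariant Uniqueness for $P$-graphs}

The proof of the theorem has three parts:

\begin{enumerate}
\item A $\Lambda$-faithful tight representation exists (Lemma \ref{existence}).
\item If $Z(u)\subseteq Z(t)$, then $\norm{t(x)}\leq\norm{u(x)}$ for every balanced formal sum $x$ (Proposition \ref{norms}).
\item If in addition $u$ has a gauge coaction and $H$ is amenable, then $u$ covers $t$ (Proposition \ref{covering}).
\end{enumerate}

\subsection{A Tight Representation}

The unilateral shift becomes unitary modulo the closure of the finitely supported operators. The same construction works for $\Lambda$ once ``finite'' is replaced by ``nowhere dense''.

\begin{lemma}\label{existence}
There is a representation $f$ of $\Lambda$ which is $\Lambda$-faithful and tight.
\end{lemma}

\begin{proof}
Give $\Lambda$ the topology whose open sets are the sets closed under taking extensions. For $a\in C^*(L)$ put $\supp a=\{\lambda: ae_\lambda\neq0\}$, and let
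\[ J=\{a\in C^*(L):\supp a\text{ is nowhere dense}\}. \]
Subsets and finite unions of nowhere dense sets are nowhere dense, so $J$ is a left ideal. For $\mu\in\Lambda$, the map $\sigma:\alpha\mapsto\mu\alpha$ is an isomorphism for the prefix order, and hence a homeomorphism, between the open sets $s(\mu)\Lambda$ and $\mu\Lambda$. Since
\[ \supp(aL_\mu)=\sigma^{-1}(\mu\Lambda\cap\supp a)\quad\text{and}\quad\supp(aL_\mu^*)=\sigma(s(\mu)\Lambda\cap\supp a), \]
we have $JL_\mu\subseteq J$ and $JL_\mu^*\subseteq J$. Thus the closure $\overline J$ is a two-sided ideal, and $f_\lambda=L_\lambda+\overline J$ defines a representation in $C^*(L)/\overline J$.

If $E$ is finite and exhaustive for $\mu\Lambda$, then $E\Lambda=\bigcup_{\alpha\in E}\alpha\Lambda$ is open and dense in $\mu\Lambda$. So the support $\mu\Lambda\setminus E\Lambda$ of $\Delta_L(\mu,E)$ is nowhere dense, and $f$ is tight.

Given $\lambda\in\Lambda$ and $a\in J$, the nonempty open set $s(\lambda)\Lambda$ contains some $\alpha\notin\supp a$. Then $\norm{L_\lambda-a}\geq\norm{(L_\lambda-a)e_\alpha}=1$. Hence $L_\lambda\notin\overline J$, and $f$ is $\Lambda$-faithful.
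\end{proof}

\subsection{Norms in the Balanced Algebra}

\begin{definition}
A formal sum $\sum_ia_i\mu_i\nu_i^*$ is \term{balanced} if $c(\mu_i)=c(\nu_i)$ for all $i$. The \term{balanced algebra} $\B(t)$ of a representation $t$ is the closure of $\{t(x):x\text{ balanced}\}$.
\end{definition}

Note that we balance levels rather than degrees. By \eqref{product}, $\B(t)$ is a $C^*$-subalgebra of $C^*(t)$.

\begin{lemma}\label{one level}
Let $t$ be a representation of $\Lambda$, and let $\pi$ be a nonzero irreducible representation of $\B(t)$ on a Hilbert space $K$. Put $p_\lambda=\pi(t_\lambda t_\lambda^*)$, and call $\lambda$ \term{visible} if $p_\lambda\neq0$.
\begin{enumerate}
\item If $q$ is the level of a visible path, then $\sum_{c(\lambda)=q}p_\lambda=1$ in the strong operator topology.
\item The levels of the visible paths form an upward directed subset of $Q$.
\end{enumerate}
\end{lemma}

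\begin{proof}
For (1), the summands are orthogonal by Lemma \ref{levels}(2). Let $K_q\neq0$ be the range of their sum. By Lemma \ref{levels}(1), $K_q$ contains $p_\gamma K$ whenever $c(\gamma)\geq q$. If $\mu\nu^*$ is balanced and $c(\lambda)=q$, then
\[ \pi(t_\mu t_\nu^*)p_\lambda=\sum_{\nu\alpha=\lambda\beta\in\MCE(\nu,\lambda)}\pi(t_{\mu\alpha}t_{\lambda\beta}^*). \]
Each term has range in $p_{\mu\alpha}K$, and $c(\mu\alpha)=c(\nu\alpha)=c(\lambda\beta)\geq q$. So $K_q$ is invariant under $\pi$, and $K_q=K$.

For (2), let $q$ be as in (1) and let $\nu$ be visible. By (1), $p_\nu p_\lambda\neq0$ for some $\lambda$ of level $q$. By (T4), $\nu$ and $\lambda$ have a visible common extension, and its level dominates both $q$ and $c(\nu)$.
\end{proof}

\begin{proposition}\label{norms}
Let $u$ and $t$ be representations of $\Lambda$ with $Z(u)\subseteq Z(t)$. Then $\norm{t(x)}\leq\norm{u(x)}$ for every balanced formal sum $x=\sum_{i=1}^na_i\mu_i\nu_i^*$.
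\end{proposition}

\begin{proof}
We may assume $t(x)\neq0$. Choose an irreducible representation $\pi$ of $\B(t)$ with $\norm{\pi(t(x))}=\norm{t(x)}$, and use the terminology of Lemma \ref{one level}. Let $I=\{i:\nu_i\text{ is visible}\}$ and $y=\sum_{i\in I}a_i\mu_i\nu_i^*$, so that $\pi(t(x))=\pi(t(y))$. By that lemma, there is a level $q$ with $c(\nu_i)\leq q$ for all $i\in I$ and $\sum_{c(\lambda)=q}p_\lambda=1$.

\emph{Step 1: $\norm{t(x)}$ is controlled by a scalar matrix.} For paths $\kappa,\lambda$ of level $q$, let $m_{\kappa\lambda}$ be the sum of those $a_i$ with $i\in I$ for which $(\kappa,\lambda)=(\mu_i\alpha,\nu_i\alpha)$ for some $\alpha$. By Lemma \ref{levels}(2), every representation $w$ satisfies
\begin{equation}\label{matrix}
w_\kappa^*\,w(y)\,w_\lambda=m_{\kappa\lambda}\,w_{s(\lambda)}.
\end{equation}
So if $W$ is a finite set of visible paths of level $q$, the compression of $\pi(t(x))$ by $\sum_{\lambda\in W}p_\lambda$ is
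\[ \sum_{\kappa,\lambda\in W}m_{\kappa\lambda}\,\pi(t_\kappa t_\lambda^*). \]
These projections increase strongly to $1$, so $\norm{t(x)}$ is the supremum of the norms of the compressions. Each compression is a direct sum over the sources of the paths in $W$, so we need only consider nonempty sets $W$ whose members have a common source $v$. The $t_\kappa t_\lambda^*$ are then matrix units, and the compression has norm at most that of the matrix $m_W=(m_{\kappa\lambda})_{\kappa,\lambda\in W}$. It remains to show that $\norm{m_W}\leq\norm{u(x)}$.

\emph{Step 2: a nonzero gap projection.} Consider the finite set
\[ E=\{\alpha\in v\Lambda:\lambda\alpha\in\MCE(\lambda,\nu_i)\text{ for some }\lambda\in W\text{ and }i\notin I\}, \]
and fix $\kappa\in W$. For each $\alpha\in E$ there is a $\lambda\in W$ such that $\lambda\alpha$ extends an invisible path, so $p_{\lambda\alpha}=0$. The partial isometry $\pi(t_{\kappa\alpha}t_{\lambda\alpha}^*)$ has initial projection $p_{\lambda\alpha}$ and range projection $p_{\kappa\alpha}$, so $p_{\kappa\alpha}=0$ too. Therefore
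\[ \pi\big(t_\kappa\Delta_t(v,E)t_\kappa^*\big)=p_\kappa\prod_{\alpha\in E}(p_\kappa-p_{\kappa\alpha})=p_\kappa\neq0. \]
Thus $\Delta_t(v,E)\neq0$, and by hypothesis $\Delta_u(v,E)\neq0$.

\emph{Step 3: $m_W$ is a compression of $u(x)$.} Represent $C^*(u)$ faithfully on a Hilbert space and take a unit vector $\xi$ in the range of $\Delta_u(v,E)$. Then $u_v\xi=\xi$, and $u_\alpha^*\xi=0$ for all $\alpha\in E$. For $\lambda\in W$ and $i\notin I$, equation \eqref{product} writes $u_{\nu_i}^*u_\lambda$ as a sum of terms $u_\beta u_\alpha^*$ with $\alpha\in E$, so $u_{\nu_i}^*u_\lambda\xi=0$. Hence by \eqref{matrix},
\[ \langle u(x)u_\lambda\xi,u_\kappa\xi\rangle=\langle u(y)u_\lambda\xi,u_\kappa\xi\rangle=m_{\kappa\lambda}\qquad\text{for all }\kappa,\lambda\in W. \]
The vectors $u_\lambda\xi$ with $\lambda\in W$ are orthonormal by Lemma \ref{levels}(2), so $\norm{m_W}\leq\norm{u(x)}$.
\end{proof}

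\subsection{Coverings}

Amenability now lets us pass from balanced sums to all sums.

\begin{proposition}\label{covering}
Suppose $H$ is amenable. Let $u$ and $t$ be representations of $\Lambda$, and suppose $u$ has a gauge coaction. Then $u$ covers $t$ if and only if $Z(u)\subseteq Z(t)$.
\end{proposition}

\begin{proof}
A covering sends $\Delta_u(\mu,E)$ to $\Delta_t(\mu,E)$, which gives one direction. For the other, let $\hat u_\lambda=u_\lambda\otimes V^H_{c(\lambda)}$ and $\hat t_\lambda=t_\lambda\otimes V^H_{c(\lambda)}$. We will find coverings
\[ C^*(u)\longrightarrow C^*(\hat u)\longrightarrow C^*(\hat t\,)\longrightarrow C^*(t). \]
The first is Lemma \ref{tensor}(2) with $R=V^H\circ\varphi$. The last comes from the trivial character of $C^*_r(H)$, which exists because $H$ is amenable.

For the middle one, let $C\subseteq C^*(\hat u)\oplus C^*(\hat t\,)$ be generated by the representation $\lambda\mapsto(\hat u_\lambda,\hat t_\lambda)$. If $x_0$ consists of the balanced terms of a formal sum $x$, then the maps of Lemma \ref{slice} satisfy $\Phi(\hat u(x))=u(x_0)$ and $\Phi(\hat t(x))=t(x_0)$. By Proposition \ref{norms} and continuity,
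\[ \norm{\Phi(b)}\leq\norm{\Phi(a)}\qquad\text{for all }(a,b)\in C. \]
If $(0,b)\in C$, we apply this to $(0,b^*b)$ and get $b=0$ from Lemma \ref{slice}. So the first coordinate map $C\to C^*(\hat u)$ is an isomorphism. Its inverse, followed by the second coordinate map, is the required covering.
\end{proof}

\subsection{The Uniqueness Theorem}

\begin{theorem}[Huben]\label{main}
Suppose that the weakly quasi-lattice ordered group $(G,P)$ has a reduction to an amenable ordered group. Then every finitely aligned $P$-graph $\Lambda$ has a $\Lambda$-faithful, tight representation $T$ with a gauge coaction of $G$, and $T$ is unique up to canonical isomorphism. Moreover, $T$ covers every tight representation (universality), and every $\Lambda$-faithful representation with a gauge coaction of $G$ covers $T$ (co-universality).
\end{theorem}

\begin{proof}
Take $f$ from Lemma \ref{existence} and put $T=f\otimes U$. By Lemma \ref{tensor}, $T$ is $\Lambda$-faithful and tight and has a gauge coaction.

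By Lemma \ref{gaps} and Proposition \ref{covering}, each $\Lambda$-faithful representation $u$ with a gauge coaction covers each tight representation $t$. Taking $u=T$ gives universality, and taking $t=T$ gives co-universality. Any representation with all three properties therefore covers $T$ and is covered by $T$, which gives uniqueness.
\end{proof}

\subsection{Normality of Gauge Coactions}\label{section normal}

A gauge coaction on $t$ determines a conditional expectation $\Phi_t$ on $C^*(t)$ which fixes $t_\mu t_\nu^*$ if $d(\mu)=d(\nu)$ and annihilates it otherwise. The coaction is \term{normal} if $\Phi_t$ is faithful. In \cite[Section 4.5]{Huben} the next statement is proved when $\varphi$ maps $P$ bijectively onto $Q$, and is conjectured in general.

\begin{corollary}
Suppose that the WQLO group $(G,P)$ has a reduction to an amenable ordered group. If a representation $t$ of a finitely aligned $P$-graph has a gauge coaction, then that coaction is normal.
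\end{corollary}

\begin{proof}
By Fell's absorption principle, $g\mapsto V^G_g\otimes U_g$ is unitarily equivalent to a multiple of $V^G$. So by Lemma \ref{tensor}, the representation $u=t\otimes V^G$ has a gauge coaction, $Z(u)=Z(t)$, and there is a covering $j:C^*(t)\to C^*(u)$. Proposition \ref{covering} provides an inverse for $j$. Taking $\Gamma=G$ in Lemma \ref{slice}, we conclude that $\Phi_t=\Phi\circ j$ is faithful.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSV} N. Brownlowe, A. Sims, and S. T. Vittadello, \emph{Co-universal $C^*$-algebras associated to generalised graphs}, Israel J. Math. \textbf{193} (2013), 399--440.

\bibitem{CLSV} T. M. Carlsen, N. S. Larsen, A. Sims, and S. T. Vittadello, \emph{Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems}, Proc. Lond. Math. Soc. (3) \textbf{103} (2011), 563--600.

\bibitem{Fowler} N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

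\bibitem{Huben} R. Huben, \emph{Gauge-invariant uniqueness and reductions of ordered groups}, arXiv:2103.08792 (2021).

\bibitem{HKLQ} R. Huben, S. Kaliszewski, N. S. Larsen, and J. Quigg, \emph{Gauge-invariant uniqueness theorems for $P$-graphs}, Math. Scand., doi:10.7146/math.scand.a-139786; arXiv:2211.16407.

\bibitem{aHR} A. an Huef and I. Raeburn, \emph{The ideal structure of Cuntz-Krieger algebras}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 611--624.

\bibitem{LR} M. Laca and I. Raeburn, \emph{Semigroup crossed products and the Toeplitz algebras of nonabelian groups}, J. Funct. Anal. \textbf{139} (1996), 415--440.

\bibitem{RSY} I. Raeburn, A. Sims, and T. Yeend, \emph{The $C^*$-algebras of finitely aligned higher-rank graphs}, J. Funct. Anal. \textbf{213} (2004), 206--240.

\bibitem{RW} J. N. Renault and D. P. Williams, \emph{Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2255--2283.

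\bibitem{Sehnem} C. F. Sehnem, \emph{On $C^*$-algebras associated to product systems}, J. Funct. Anal. \textbf{277} (2019), 558--593.

\bibitem{Sims} A. Sims, \emph{Relative Cuntz-Krieger algebras of finitely aligned higher-rank graphs}, Indiana Univ. Math. J. \textbf{55} (2006), 849--868.

\bibitem{SY} A. Sims and T. Yeend, \emph{$C^*$-algebras associated to product systems of Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376.

\bibitem{Spielberg} J. Spielberg, \emph{Groupoids and $C^*$-algebras for categories of paths}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5771--5819.

\end{thebibliography}

\end{document}
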